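# ON THE REGRESSION OF THE KAILATH–SEGALL POLYNOMIALS OF A LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

Let $X$ be a Lévy process with Gaussian variance $\sigma^2$ and Lévy measure $\nu$. For centered processes with all moments, Solé and Utzet proved that all the iterated integrals of $X$ are polynomials in time and the first $k$ variations if and only if $\mathbf 1_{\{\sigma>0\}}+\#\operatorname{Supp}(\nu)\le k$. We show that, for $k\ge2$, a much weaker hypothesis forces the same condition. It suffices that, at one time, the *conditional expectation* of one iterated integral of order $m>k$, given the first $k$ variations, be a *rational* function of them. No moments are assumed. For $k=1$, polynomial regression at infinitely many times characterizes the Meixner class, and we show by an example that one time is not always enough. We also extend the decomposition of Solé and Utzet that links the Kailath–Segall and Teugels polynomials.

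**1. Introduction.** Let $X=\{X_t,t\ge0\}$ be a càdlàg Lévy process with triplet $(b,\sigma^2,\nu)$. Its iterated integrals and its variations are
$$P^{(0)}_t=1,\qquad P^{(m)}_t=\int_0^tP^{(m-1)}_{s-}\,dX_s,$$
$$X^{(1)}_t=X_t,\qquad X^{(2)}_t=[X,X]_t,\qquad X^{(j)}_t=\sum_{s\le t}(\Delta X_s)^j,\quad j\ge3.$$
When $t$ is fixed, we write $\mathbf X_k=(X_t^{(1)},\dots,X_t^{(k)})$. The Kailath–Segall formula (see [9, 10]) says that $P^{(m)}_t=P_m(\mathbf X_m)$, where
$$P_m(x_1,\dots,x_m)=\sum_{h_1+2h_2+\cdots+mh_m=m}\ \prod_{j=1}^m\frac1{h_j!}\Big(\frac{(-1)^{j-1}x_j}{j}\Big)^{h_j}.\tag{1.1}$$
Let $S$ be the support of $\nu$ in $\mathbb R\setminus\{0\}$, and put
$$d=\mathbf 1_{\{\sigma>0\}}+\#S.$$

Solé and Utzet [10] obtained two results on describing $P^{(m)}$ with few variations, both for centered processes with moments of all orders. By their Theorem 3.7, there are identities $P_t^{(m)}=Q_m(\mathbf X_k,t)$, with polynomials $Q_m$, for all $m$ and $t$, exactly when $d\le k$. Their Theorem 4.9 writes $P^{(k+1)}_t$ as a polynomial in $(\mathbf X_k,t)$ plus a combination of Teugels martingales, with certain orthogonality properties.

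When $d>k$, the best substitute for an exact identity is the regression $\mathbb E[P^{(m)}_t\mid\mathbf X_k]$, and one can ask whether it is a polynomial. For $k=1$ this does happen. It goes back to Laha and Lukacs [3] that quadratic regression singles out the Meixner class, which includes the Gamma, Pascal and Meixner processes, all with $d=\infty$ (see also Morris [5], Lytvynov [4] and Szabłowski [11]). Regressions of higher degree on a sample mean were studied by Gordon [2] and by Bar-Lev and Kagan [1]. We know of no earlier result on regression on several variations.

Our main result, Theorem 3.3, is that nothing like the Meixner class exists for $k\ge2$. *For an arbitrary Lévy process, any one $t>0$ and any one $m>k\ge2$, the regression $\mathbb E[P^{(m)}_t\mid\mathbf X_k]$ is a rational function of $\mathbf X_k$ if and only if $d\le k$.* Compared with Theorem 3.7 of [10], an identity becomes a regression, polynomials become rational functions, one pair $(m,t)$ replaces all of them, and centering and moments are dropped. As in [1, 3], we first turn the regression into an algebraic relation among derivatives of a cumulant function. We then rule out that relation by looking at its terms of highest degree along the faces of the convex hull of the moment curve.

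The second result, Theorem 4.2, treats $k=1$. For every $m\ge2$, polynomial regression at infinitely many times characterizes the Meixner class. One time suffices for $m=2$, but not for $m=3$.

The third result, Theorem 5.1, is more elementary. It removes the condition on the roots from Theorem 4.9 of [10], gives orthogonality to the iterated integrals of all other orders, and passes from order $k+1$ to all orders up to $2k$.

We use two notations throughout. First, $v_n(x)=(x,x^2,\dots,x^n)$. Second, as in [10], to a polynomial $f=\sum c_jx^j$ we attach the linear form $\mathcal L(f)=\sum c_jx_{j+1}$. Thus $\mathcal L(f)(v_n(a))=af(a)$ if $n>\deg f$.

**2. Laplace transforms of the variations.** Fix $t>0$ and $k\ge2$, and let $\ell$ be the largest even integer not exceeding $k$. Since $|X_t^{(j)}|\le(X^{(2)}_t)^{j/2}$ for $j\ge2$, formula (1.1) gives
$$|P^{(m)}_t|\le C_m\big(|X_t|+(X_t^{(2)})^{1/2}\big)^m.\tag{2.1}$$
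The right-hand side is a function of $\mathbf X_k$. So $\mathbb E[P_t^{(m)}\mid\mathbf X_k]$ is always defined, as the mean of the conditional law.

Identify $z=(z_1,\dots,z_k)$ with the polynomial $\theta(x)=z_1x+\cdots+z_kx^k$. We call $\theta$ *admissible* in either of the following cases:

1. $S$ is finite and $z$ is real;
2. $S$ is infinite, $z_1,\dots,z_\ell$ are real, $z_\ell<0$ and, if $k$ is odd, $z_k\in i\mathbb R$.

Then $x^je^{\theta(x)}$ is bounded on $S$ for every $j\ge0$. Define
$$K(\theta)=t\Big\{bz_1+\tfrac12\sigma^2z_1^2+\sigma^2z_2+\int\big(e^{\theta(x)}-1-z_1x\mathbf 1_{\{|x|\le1\}}\big)\nu(dx)\Big\},$$
$$K_1(\theta)=t\Big\{b+\sigma^2z_1+\int x\big(e^{\theta(x)}-\mathbf 1_{\{|x|\le1\}}\big)\nu(dx)\Big\},$$
$$K_j(\theta)=t\Big\{\sigma^2\mathbf 1_{\{j=2\}}+\int x^je^{\theta(x)}\nu(dx)\Big\},\qquad j\ge2,$$
and $\mathbf K=(K_1,K_2,\dots)$. By dominated convergence,
$$\partial K_j/\partial z_i=K_{i+j},\qquad 1\le i\le k,\ j\ge1,\tag{2.2}$$
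where an imaginary variable is differentiated along its axis.

The *leading form* of a polynomial is its homogeneous part of highest total degree.

LEMMA 2.1. *Let $G(x_1,\dots,x_N)$, $N\ge k$, be a real polynomial of degree $D$ with leading form $\Psi$. There is a polynomial $\Psi'$ of degree less than $D$ such that, for every admissible $\theta$,*
$$\mathbb E\big[G(\mathbf X_N)e^{z\cdot\mathbf X_k}\big]=e^{K(\theta)}(\Psi+\Psi')(\mathbf K(\theta)).$$

PROOF. The vector $\mathbf X_N$ is infinitely divisible, and its Lévy measure is the image of $t\nu$ under $v_N$. The function $(1+|y|)^p\exp(\sum_{j\le k}y_j\operatorname{Re}z_j)$ is submultiplicative and is bounded on $v_N(S)$. By Sato [7], Theorems 25.3 and 25.17, the expectation exists and, for $w\in\mathbb R^N$,
$$\mathbb E\,e^{z\cdot\mathbf X_k+iw\cdot\mathbf X_N}=\exp K\Big(\theta+i\sum_jw_jx^j\Big),$$
with $K$ given by the same formula as above. Differentiating at $w=0$, we obtain
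$$\mathbb E\big[X_t^{(j_1)}\cdots X_t^{(j_n)}e^{z\cdot\mathbf X_k}\big]=e^{K(\theta)}\sum_\pi\prod_{I\in\pi}K_{\sum_{i\in I}j_i}(\theta),$$
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Only the partition into singletons contributes a term of degree $n$. □

A homogeneous polynomial $\Psi$ of degree $D$ in $x_1,x_2,\dots$ will be called *negligible* if $\Psi(\mathbf K)$ coincides, on the admissible set, with a polynomial in $\mathbf K$ of degree less than $D$. Negligibility is preserved by sums in the same degree and by multiplication by homogeneous polynomials. It is also preserved by the derivations
$$\delta_i=\sum_{j\ge1}x_{i+j}\frac{\partial}{\partial x_j},\qquad0\le i\le k.$$
For $i\ge1$ this follows from (2.2), and for $i=0$ from Euler's identity.

LEMMA 2.2. *Let $\theta$ be real and admissible, with $c=\sup_S\theta>0$, and let $F=\{a\in S:\theta(a)=c\}$. Let $U$ be a bounded open neighborhood of $F$ with $0\notin\overline U$. Let $\eta$ be a real polynomial with $\eta(0)=0$ and $\deg\eta\le\deg\theta$. There is $c'\in(0,c)$ such that, for every $j$, as $s\to\infty$,*
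$$K_j(s\theta+\eta)=t\int_Ux^je^{s\theta+\eta}\,d\nu+O(e^{sc'}).\tag{2.3}$$
*In particular, a negligible $\Psi$ of degree $D$ satisfies*
$$\Psi(\mathbf K(s\theta+\eta))=O(e^{s(D-1)c}).\tag{2.4}$$

PROOF. The set $(S\cup\{0\})\setminus U$ is closed, and either it is finite or $\theta(x)\to-\infty$ as $|x|\to\infty$. So $\theta$ attains a maximum $c''\in[0,c)$ on it. Choose $s_0\geq1$ such that $s\theta+\eta$ is admissible for $s\ge s_0$. On $S\setminus U$,
$$e^{s\theta+\eta}\le e^{(s-s_0)c''}e^{s_0\theta+\eta}.$$
If moreover $|x|\le1$, then $|x(e^{s\theta+\eta}-1)|\le Csx^2e^{sc''}$. Hence $S\setminus U$ contributes $O(se^{sc''})$ to each $K_j$. The drift, the Gaussian terms and the compensator on $U$ contribute $O(s)$. This proves (2.3) for any $c'\in(c'',c)$. It follows that $K_j=O(e^{sc})$, which gives (2.4). □

COROLLARY 2.3. *In the situation of Lemma 2.2, suppose that the points of $F$ are isolated in $S$. Then every negligible $\Psi(x_1,\dots,x_n)$ vanishes on the linear span of $v_n(F)$.*

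PROOF. Take $U$ with $U\cap S=F$. Dividing (2.4) by $e^{sDc}$ and using (2.3), we get
$$\Psi\Big(t\sum_{a\in F}\nu(\{a\})e^{\eta(a)}v_n(a)\Big)=0.$$
Since $\#F\le\deg\theta$, the values $\eta(a)$, $a\in F$, can be chosen arbitrarily. So $\Psi$ vanishes on an open subset of the span, and hence on all of it. □

**3. Regression on several variations.**

3.1. *Leading forms.* The only property of $P_m$ that we need is the following.

LEMMA 3.1. *Let $m>k\ge1$, and let $A\ne0$ and $B$ be polynomials in $x_1,\dots,x_k$. Then $AP_m-B\ne0$, and its leading form is*
$$\Psi=\alpha(x_1,\dots,x_k)\,x_{k+1}+\beta(x_1,\dots,x_k)\tag{3.1}$$
*for some polynomials $\alpha$ and $\beta$, not both zero.*

PROOF. Let $P^+$ be the sum of the terms of $P_m$ that contain some $x_j$ with $j>k$. By (1.1), its leading form is a nonzero multiple of $x_1^{m-k-1}x_{k+1}$. Now $AP_m-B$ is the sum of $AP^+$ and a polynomial in $x_1,\dots,x_k$, and these two summands have no monomial in common. □

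PROPOSITION 3.2. *If $d>k\ge2$, no nonzero homogeneous polynomial of the form (3.1) is negligible.*

PROOF. Suppose that $\Psi\ne0$ is such a polynomial, of degree $D$. There are four cases.

*Case* 1. *$S$ has an accumulation point $a\ne0$.* Consider the Hankel determinant
$$\Delta=\det(x_{i+j})_{0\le i\le k,\ 1\le j\le k+1}.$$
Let $\Phi(x_1,\dots,x_{k+1})$ be homogeneous, and assume that $\Delta^n\Phi$ is negligible. Then so is
$$\Delta\,\delta_i(\Delta^n\Phi)-n(\delta_i\Delta)\Delta^n\Phi=\Delta^{n+1}\sum_{j=1}^{k+1}x_{i+j}\frac{\partial\Phi}{\partial x_j},\qquad0\le i\le k.$$
By Cramer's rule, $\Delta^{n+2}\,\partial\Phi/\partial x_j$ is negligible for each $j$. Some derivative of $\Psi$ of order $D$ is a nonzero constant, so $D$ applications of this step show that $\Delta^{2D}$ is negligible.

Apply Lemma 2.2 with $\theta(x)=a^\ell-(x-a)^\ell$, $\eta=0$, $c=a^\ell$, and $U$ a small interval around $a$. By (2.3) and the integral formula for Hankel determinants,
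$$\Delta(\mathbf K(s\theta))=\frac{t^{k+1}}{(k+1)!}\int_{U^{k+1}}\prod_{i<j}(y_i-y_j)^2\prod_{i=0}^ky_ie^{s\theta(y_i)}\nu(dy_i)+O(e^{s(kc+c')}).$$
The integrand has constant sign. For every $\varepsilon>0$, the set $U\cap\{\theta>c-\varepsilon\}$ contains $k+1$ disjoint compact sets of positive $\nu$-measure. Therefore, if $(k+1)\varepsilon<c-c'$ and $s$ is large,
$$|\Delta(\mathbf K(s\theta))|\ge C_\varepsilon e^{s(k+1)(c-\varepsilon)},\qquad C_\varepsilon>0.$$
If also $2D(k+1)\varepsilon<c$, this contradicts (2.4) for $\Delta^{2D}$, which has degree $2D(k+1)$.

*Case* 2. *$S$ is finite and $\#S>k$.* Consider the convex hull of $v_k(S\cup\{0\})$ in $\mathbb R^k$. By Vandermonde's formula, any $k+1$ of these points are affinely independent. So the polytope has dimension $k$, and each facet contains exactly $k$ of the points.

For $a\in S$, the point $v_k(a)$ is a vertex, because $-(x-a)^2$ is an affine function of $v_k(x)$. This is where $k\ge2$ is needed. A vertex is the intersection of the facets containing it, so $v_k(a)$ lies in a facet that does not contain $0$. Since $\#S>k$, there are at least two facets not containing $0$.

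Each of them gives an admissible $\theta$ such that $\theta\le1$ on $S$, with equality exactly on a set $F$ of $k$ points. Put $f_F=\prod_{a\in F}(x-a)$. The span of $v_{k+1}(F)$ is the hyperplane $\mathcal L(f_F)=0$. This hyperplane is the graph of the linear form $\lambda_F=x_{k+1}-\mathcal L(f_F)$ in $x_1,\dots,x_k$. By Corollary 2.3,
$$\alpha\lambda_F+\beta=0.\tag{3.2}$$
Two different sets $F$ give different forms $\lambda_F$. Hence $\alpha=\beta=0$, a contradiction.

*Case* 3. *$\sigma>0$ and $\#S=k$.* The vectors $v_k(a)$, $a\in S$, are linearly independent. So the functions $z_1$ and $E_a=e^{\theta(a)}$, $a\in S$, of $z\in\mathbb R^k$ are algebraically independent. Every $K_j$ is an affine function of them. Taking the terms of degree $D$ in the identity that expresses negligibility, we find
$$\Psi\Big(\sigma^2z_1e_1+\sum_{a\in S}\nu(\{a\})E_av_{k+1}(a)\Big)=0$$
identically in the $k+1$ variables, where $e_1=(1,0,\dots,0)$. The vectors $e_1$ and $v_{k+1}(a)$, $a\in S$, form a basis of $\mathbb R^{k+1}$. So $\Psi=0$, a contradiction.

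*Case* 4. *$S$ is infinite and has no accumulation point in $\mathbb R\setminus\{0\}$.* Then $S$ contains a strictly monotone sequence $a_1,a_2,\dots$ of constant sign, with no point of $S$ between consecutive terms. The polynomial $q_i=(x-a_i)(x-a_{i+1})$ is nonnegative on $S$ and positive at $0$.

Let $g=q_1q_3\cdots q_{\ell-3}$, with $g=1$ if $\ell=2$. For $i\ge\ell-1$, let $f_i=gq_i$. This polynomial has a set $F_i\subset S$ of $\ell$ distinct roots. Corollary 2.3, applied to $\theta=f_i(0)-f_i$, shows that $\Psi$ vanishes on the span of $v_{k+1}(F_i)$. If $k$ is even, then $\ell=k$, so (3.2) holds for every $F_i$ and we finish as in Case 2.

Let $k$ be odd, so that $\ell=k-1$. The span of $v_{k+1}(F_i)$ is now given by $\mathcal L(f_i)=\mathcal L(xf_i)=0$. Consider the hyperplane $E_i=\{\mathcal L(f_i)=0\}$ of $\mathbb R^k$ and the linear form $\lambda_i=x_{k+1}-\mathcal L(xf_i)$ on $\mathbb R^k$. We have $\alpha\lambda_i+\beta=0$ on $E_i$. Subtracting two of these identities,
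$$\alpha\cdot\mathcal L\big(xg(q_i-q_j)\big)=0\qquad\text{on }E_i\cap E_j.\tag{3.3}$$
Let $j\ge i+2$. The polynomials $q_i$, $q_j$ and $x(q_i-q_j)$ are linearly independent. Indeed, a nontrivial relation would give $(x-\mu)q_i=(x-\mu')q_j$, which is impossible for coprime quadratics. So the linear form in (3.3) is not identically zero on $E_i\cap E_j$, and $\alpha$ vanishes on this subspace.

For fixed $i$, the subspaces $E_i\cap E_j$, $j\ge i+2$, are distinct hyperplanes of $E_i$. To see this, note that $E_i\cap E_j$ determines the span of $q_i$ and $q_j$, and therefore the ratio
$$\frac{q_j(a_i)}{q_j(a_{i+1})}=\Big(1+\frac{a_{i+1}-a_i}{a_j-a_{i+1}}\Big)\Big(1+\frac{a_{i+1}-a_i}{a_{j+1}-a_{i+1}}\Big),$$
which is strictly decreasing in $j$. Hence $\alpha$ vanishes on $E_i$, and then so does $\beta$. The $E_i$ are infinitely many distinct hyperplanes of $\mathbb R^k$, so $\alpha=\beta=0$, a contradiction. □

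3.2. *Main result.*

THEOREM 3.3. *Let $X$ be any Lévy process, and fix $t>0$ and $m>k\ge1$. The following are equivalent:*

(a) $\mathbf 1_{\{\sigma>0\}}+\#\operatorname{Supp}(\nu)\le k$.

(b) *For every $n$ there is a polynomial $Q_n$ such that $P_s^{(n)}=Q_n(X_s^{(1)},\dots,X_s^{(k)},s)$ for all $s\ge0$, a.s.*

(c) *There are polynomials $A\ne0$ and $B$ such that $A(\mathbf X_k)P_t^{(m)}=B(\mathbf X_k)$ a.s.*

*If $k\ge2$, they are also equivalent to:*

(d) *There are polynomials $A\ne0$ and $B$ such that*
$$A(\mathbf X_k)\,\mathbb E[P^{(m)}_t\mid\mathbf X_k]=B(\mathbf X_k)\qquad\text{a.s.}$$

PROOF. That (a) implies (b) is proved as in [10]. Let $f$ be the monic polynomial of degree $d$ whose roots are the points of $S$, together with $0$ if $\sigma>0$. For $j\ge0$, the Lévy process $\mathcal L(x^jf)(X_s^{(1)},X_s^{(2)},\dots)$ has neither jumps nor Gaussian part, so it is a constant multiple of $s$. By induction, every variation is a linear combination of the first $d$ variations and $s$, and (b) follows from (1.1).

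Clearly (b) implies (c), and (c) implies (d) when $k\ge2$.

Assume (d) with $k\ge2$, and put $G=AP_m-B$. Then $\mathbb E[G(\mathbf X_m)\mid\mathbf X_k]=0$, so $\mathbb E[G(\mathbf X_m)e^{z\cdot\mathbf X_k}]=0$ for every admissible $\theta$. By Lemma 2.1, the leading form of $G$ is negligible. Lemma 3.1 and Proposition 3.2 give $d\le k$.

It remains to deduce (a) from (c) when $k=1$. The polynomial $G$ vanishes on the support $\Sigma$ of $\mathbf X_m$. For $a\in S$ we have $\Sigma+v_m(a)\subset\Sigma$. Indeed, the jumps of size near $a$ form an independent compound Poisson summand, whose support is a semigroup containing $v_m(a)$. If $\sigma>0$, then also $\Sigma+\mathbb Re_1\subset\Sigma$.

Let $W$ be the span of $v_m(S)$, together with $e_1$ if $\sigma>0$. Being a polynomial, $G$ vanishes on a translate of $W$, so its leading form vanishes on $W$. If $d\ge2$, then $W$ projects onto the plane of the first two coordinates, and this contradicts Lemma 3.1. □

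REMARK 3.4. Rational functions cannot be replaced by Borel functions, or even by entire ones. Let $\sigma=0$, and let $S$ consist of $k+1$ positive numbers that are linearly independent over $\mathbb Q$. Then $X_t$ takes values in a set without finite accumulation points, and it determines the number of jumps of each size. By interpolation, $P_t^{(m)}$ is an entire function of $X_t$, although $d>k$. We have not decided whether the regression in (d) can be an algebraic function when $d>k$.

**4. Regression on one variation.** From now on, $X$ is nonzero, centered and has moments of all orders. Write
$$\gamma(dx)=\sigma^2\delta_0(dx)+x^2\nu(dx),\qquad m_j=\int x^{j-2}\gamma(dx),\qquad\kappa(z)=\sum_{j\ge2}\frac{m_jz^j}{j!},$$
the last being a formal series. Since $m_2>0$, there is a unique formal series $V$ with $\kappa''=V(\kappa')$.

We say that $X$ is of *Meixner type* if $V$ is a polynomial of degree at most 2. In that case $\kappa$ solves an analytic differential equation, so it converges near $0$ and $X_t$ has an exponential moment. Up to centering and scale, these are the Brownian, Poisson, Gamma, Pascal and Meixner processes (see [5, 8]).

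We need the following standard identity.

LEMMA 4.1. *If $\xi$ is a real affine combination of finitely many $X_t^{(j)}$, then*
$$\mathbb E[P_t^{(r)}e^{i\xi}]=\frac1{r!}\Big(\frac{\mathbb E[X_te^{i\xi}]}{\mathbb E[e^{i\xi}]}\Big)^r\mathbb E[e^{i\xi}].$$

PROOF. We may assume that $\xi=\xi_t$, where $\xi_s=\sum z_jX_s^{(j)}$. The martingale $Z_s=e^{i\xi_s}/\mathbb Ee^{i\xi_s}$ is bounded on $[0,t]$. By Itô's formula, $d\langle X,Z\rangle_s=\psi Z_{s-}\,ds$, where $\psi=i\sigma^2z_1+\int x(e^{i\sum z_jx^j}-1)\nu(dx)$. Hence
$$\mathbb E[P_t^{(r)}Z_t]=\psi\int_0^t\mathbb E[P_s^{(r-1)}Z_s]\,ds,$$
and by induction this equals $(t\psi)^r/r!$. The case $r=1$ identifies $t\psi$. □

THEOREM 4.2. *For $m\ge2$, let $T_m$ be the set of $t>0$ such that $\mathbb E[P_t^{(m)}\mid X_t]$ is a polynomial in $X_t$.*

1. *If $X$ is of Meixner type, then $T_m=(0,\infty)$ for every $m$.*
2. *If $T_m$ is infinite for some $m$, or if $T_2$ is nonempty, then $X$ is of Meixner type.*
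3. *There is a process that is not of Meixner type and satisfies $1\in T_3$.*

Part 1, and the case $m=2$ when the regression is assumed to be quadratic, are essentially classical [3, 4]. We include them because they need no extra work.

PROOF. *A bound on the degree.* Suppose that $\mathbb E[P_t^{(m)}\mid X_t]=q(X_t)$, with $\deg q=n$. The cumulant of order $j$ of $X_t^{(2)}$ is $tm_{2j}$. If $X'$ is an independent copy of $X$, then $X_t-X_t'$ has cumulants $2tm_{2j}$ in even order $2j$, and $0$ in odd orders. Expanding moments as sums over partitions gives
$$\mathbb E[(X_t^{(2)})^p]\le\mathbb E[(X_t-X_t')^{2p}]\le2^{2p}\,\mathbb E[X_t^{2p}],\qquad p=1,2,\dots.$$
By Jensen's inequality and (2.1), $\|q(X_t)\|_{2p}\le C\|X_t\|_{2pm}^m$, with $C$ independent of $p$. If $n>m$, it follows that
$$\|X_t\|_{2pn}^n\le C'\big(1+\|X_t\|_{2pn}^m\big)\qquad\text{for all }p.$$
Then $X_t$ is bounded, which is impossible ([7], Theorem 24.3). So $n\le m$.

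*The equation.* By Lemma 4.1, $P_t^{(m)}-q(X_t)$ is orthogonal to all powers of $X_t$ if and only if, as formal series,
$$\frac{(t\kappa')^m}{m!}e^{t\kappa}=q(d/dz)\,e^{t\kappa}.\tag{4.1}$$
Put $y=\kappa'(z)$ and $\varepsilon=1/t$. Then $t^{-j}e^{-t\kappa}(d/dz)^je^{t\kappa}=b_j$, where
$$b_j=\big(y+\varepsilon V(y)\,d/dy\big)^j1.$$
Thus $t\in T_m$ implies
$$y^m\in\operatorname{span}(b_0,\dots,b_m).\tag{4.2}$$
The converse holds if $X_t$ has an exponential moment, since the polynomials are then dense in $L^2$ of its law.

*Part* 1. Let $V=m_2+c_1y+c_2y^2$. Then $2c_2m_2^3=m_2m_4-m_3^2\ge0$. So $b_j$ is a polynomial of degree $j$, with leading coefficient $\prod_{i<j}(1+i\varepsilon c_2)>0$, and (4.2) holds.

*Part* 2. For $m=2$ we have $b_0=1$, $b_1=y$ and $b_2=y^2+\varepsilon V$, so (4.2) shows that $\deg V\le2$.

In general, each coefficient of $b_j$ is a polynomial in $\varepsilon$, and by induction
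$$b_j=y^j+\varepsilon\binom j2Vy^{j-2}+O(\varepsilon^2).$$
Consider the equation $y^m=\sum_{j\le m}\mu_jb_j$. Comparing the coefficients of $1,y,\dots,y^m$ gives a linear system whose matrix is the identity at $\varepsilon=0$. Its solution $\mu_j(\varepsilon)$ is rational and regular at $0$, with $\mu_j(0)=\mathbf 1_{\{j=m\}}$. If $T_m$ is infinite, the equation for each remaining coefficient holds for infinitely many $\varepsilon$, hence identically. Differentiating at $\varepsilon=0$ gives
$$\binom m2Vy^{m-2}=-\sum_{j\le m}\mu_j'(0)y^j,$$
so $\deg V\le2$.

*Part* 3. For small $\delta>0$, let $g$ solve
$$g''(w)=\delta wg(w)^6,\qquad g(0)=1,\quad g'(0)=-1.$$
By the contraction principle, $g$ is analytic in $|w|<3$, and it tends uniformly to $1-w$ there as $\delta\to0$. By Rouché's theorem, $g=(1-w/\rho)h$ on $|w|\le2$, where $\rho$ is real, $\rho\to1$, $h(0)=1$ and $h\to1$ uniformly. Fix $\delta$ so small that $0<\rho\le3/2$ and $|\log h|\le1/2$. By Cauchy's estimates,
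$$-\log g=\sum_{n\ge1}u_nw^n,\qquad u_n\ge\frac{(2/3)^n}n-2^{-n-1}>0.$$

Let $D=w\,d/dw$ and $U=-Dg/g$. Since $U$ increases from $0$ to $\infty$ on $(0,\rho)$, there is $w_0\in(0,\rho)$ with $U(w_0)=1/9$. Let $X$ be the compensated compound Poisson process with $\nu(\{n\})=u_nw_0^n$, $n\ge1$. It has an exponential moment and, with $w=w_0e^z$,
$$e^{\kappa(z)}=e^{-z/9}g(w_0)/g(w),\qquad\kappa'(z)=U(w)-\tfrac19.$$
Put $R=-\delta w^3g^5$. The differential equation gives
$$DU=U+U^2+R,\qquad DR=(3-5U)R.$$
Therefore the functions $B_j=gD^j(1/g)=(D+U)^j1$ are
$$B_1=U,\qquad B_2=U+2U^2+R,\qquad B_3=U+6U^2+6U^3+4R.$$
It follows that
$$6\big(U-\tfrac19\big)^3=B_3-4B_2+\tfrac{29}9B_1-\tfrac2{243}.$$
This is (4.1) for $m=3$, $t=1$ and a cubic $q$. So $1\in T_3$.

If $X$ were of Meixner type, $R=DU-U-U^2$ would be a polynomial of degree at most 2 in $U=w+O(w^2)$. That is impossible, because $R$ has a zero of order exactly 3 at $w=0$. □

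We expect such examples to exist for every $m\ge3$, but we have proved this only for $m=3$.

**5. Teugels polynomials and the variations of low order.** Let $1\le k\le d$, and let $p_k$ be the monic polynomial of degree $k$ that is orthogonal in $L^2(\gamma)$ to those of lower degree. The Teugels martingales are $Y_t^{(j)}=X_t^{(j)}-\mathbb EX_t^{(j)}$. For a polynomial $f$, write $M_t(f)=\mathcal L(f)(Y_t^{(1)},Y_t^{(2)},\dots)$. Then $H^{(k+1)}=M(p_k)$ is the orthogonalized martingale of Nualart and Schoutens [6].

Let $r_j$ be the remainder of $x^{j-1}$ modulo $p_k$, and define
$$\widehat X_t^{(j)}=\mathbb EX_t^{(j)}+M_t(r_j),\qquad\widehat P_t^{(m)}=P_m(\widehat X_t^{(1)},\dots,\widehat X_t^{(m)}).$$
Note that $\widehat X^{(j)}=X^{(j)}$ for $j\le k$, and that $\widehat P_t^{(m)}$ is a polynomial in $(\mathbf X_k,t)$.

THEOREM 5.1. *With the above notation:*

1. $P_t^{(k+1)}=\widehat P_t^{(k+1)}+\dfrac{(-1)^k}{k+1}H_t^{(k+1)}$.
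2. *If $m+r\le2k+1$, then $\mathbb E[\widehat P_t^{(m)}\widehat P_t^{(r)}]=\mathbb E[P_t^{(m)}P_t^{(r)}]$.*
3. *If $m\le2k$, then $P_t^{(m)}-\widehat P_t^{(m)}$ is orthogonal to every $P_t^{(r)}$, $r\ge0$. In particular, $\widehat P_t^{(m)}$ is orthogonal to $P_t^{(r)}$ for all $r\ne m$.*
4. *If $d>k$, the range in part 3 cannot be enlarged, since*
$$\mathbb E\big[(P_t^{(2k+1)}-\widehat P_t^{(2k+1)})X_t\big]=-\frac t{2k(2k+1)}\int p_k^2\,d\gamma.$$

PROOF. Part 1 follows from $r_{k+1}=x^k-p_k$ and (1.1).

For the rest we compare cumulants, as in [10], with polynomial division in place of quadrature. For $n\ge2$, the joint cumulant of $M_t(f_1),\dots,M_t(f_n)$ is $t\int x^{n-2}f_1\cdots f_n\,d\gamma$. Let $J=j_1+\cdots+j_n$, and call it the weight. The joint cumulant of the $X_t^{(j_i)}$ minus that of the $\widehat X_t^{(j_i)}$ is
$$t\int\big(x^{J-2}-x^{n-2}r_{j_1}\cdots r_{j_n}\big)\,d\gamma.\tag{5.1}$$
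The integrand is divisible by $p_k$ and has degree at most $J-2$. So (5.1) vanishes if $J\le2k+1$. The means also agree, and part 2 follows.

Differentiating the identity of Lemma 4.1 expresses $\mathbb E[P_t^{(r)}X_t^{(j_1)}\cdots X_t^{(j_n)}]$ as a polynomial in the joint cumulants of subfamilies of the $X_t^{(j_i)}$, each with at most one additional copy of $X_t$. The same formula holds for the $\widehat X_t^{(j_i)}$. For the monomials of $P_m$, all these cumulants have weight at most $m+1$. This gives part 3, since the iterated integrals of different orders are orthogonal.

For part 4, only the cumulants of weight $J=2k+2$ can differ. If all $j_i\le k$, then (5.1) is zero. Otherwise, its integrand is $p_k$ times a monic polynomial of degree $k$, and (5.1) equals $t\int p_k^2\,d\gamma$. A monomial of $P_{2k+1}$ has at most one factor $x_j$ with $j>k$. By (1.1), the sum of the coefficients of the monomials that have one is
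$$\sum_{j=k+1}^{2k+1}\frac{(-1)^{j-1}}jP_{2k+1-j}(1,\dots,1)=\frac1{2k+1}-\frac1{2k},$$
because $P_n(1,\dots,1)=\binom1n$. □

REMARK 5.2. For $\sigma=0$, part 1 is formula (4.10) of [10], which is proved there when $p_k(0)\ne0$, with orthogonality to the orders $1,\dots,k$. For $\sigma>0$, the decomposition in [10] has two additional martingales and gives orthogonality to the orders $1,\dots,k-2$.

Theorem 3.3 shows the limit of all such decompositions. If $d>k\ge2$ and $m>k$, no polynomial or rational function of $\mathbf X_k$ can be subtracted from $P_t^{(m)}$ so as to leave a remainder orthogonal to all bounded functions of $\mathbf X_k$.
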